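\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\RG}{\operatorname{RG}}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{lem}[thrm]{Lemma}
\theoremstyle{remark}
\newtheorem{bmrk}[thrm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Presentation length of abelian groups and products]{The presentation
length of abelian groups and of direct products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary finitely generated abelian group we determine asymptotically
the length of a shortest presentation and Delzant's $T$-invariant. We also find
the asymptotics of the simplicial complexity of $\Z^n$ and the exact stable
presentation length of a product of two free or surface groups. The proofs use
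a construction which imposes many commutation relations at the cost of one
triangle each, together with a refinement of Hadamard's inequality.
\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a finitely presented group. Consider all finite presentations of
$G$, denote their relators by $r_1,\dots,r_m$, and put
\begin{align*}
c(G):=\min\sum_{i=1}^m|r_i|,\qquad T(G):=\min\sum_{i=1}^m\max\{|r_i|-2,0\}.
\end{align*}
The number $c(G)$ is the complexity of Matveev and Pervova \cite{MP}. The
number $T(G)$, introduced by Delzant \cite{De}, is called the $T$-invariant or
presentation length. It is the least number of triangles in a presentation
complex of $G$ whose $2$-cells have at most three sides. A third invariant is
the simplicial complexity $\kappa(G)$ of Babenko, Balacheff and Bulteau
\cite{BBB}, the least number of triangles in a simplicial complex with
fundamental group $G$. These numbers are used to bound the complexity of
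$3$-manifolds \cite{MP}, hyperbolic volume \cite{Co} and systolic area
\cite{BBB}. Our purpose is to compute them asymptotically for abelian groups
and for some direct products.

We begin with what is known. For a finitely generated abelian group $A$ we call
the least number of generators the rank of $A$, and we write $\Tor A$ for the
torsion subgroup. Pervova and Petronio \cite[sections 2 and 3]{PP} proved that
a finite abelian group of rank $r$ satisfies
\begin{align*}
3\log_3|A|\leq c(A)<4\log_2|A|+2r(r-1),
\end{align*}
that $c(\Z/m)<6\log_3m$, and that $\log_3m\leq T(\Z/m)<\frac72\log_2m$ for odd
$m$. For free abelian groups one has
\begin{align*}
\tfrac12n(n-1)\leq\kappa(\Z^n)\leq 7n(n-1)
\end{align*}
by \cite[section 2.1]{BBB}, where the computation of $\kappa(\Z^n)$ is recorded
as an open problem. The standard presentation gives $T(\Z^n)\leq n(n-1)$, which
is twice the lower bound coming from the second Betti number. In each of these
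estimates the two sides differ by at least a constant factor. Our first theorem
removes these factors for $c$ and $T$.

\begin{thrm}\label{Theorem1}
Let $A$ be a finitely generated abelian group of rank $r$. Put
$t:=\log_2|\Tor A|$ and $Q:=r^2+t$. Then, as $Q\to\infty$,
\begin{align*}
T(A)=\frac12r^2+t+O\Bigl(\frac{Q\log\log Q}{\log Q}\Bigr),\qquad
c(A)=\frac32r^2+\frac52t+O\Bigl(\frac{Q\log\log Q}{\log Q}\Bigr),
\end{align*}
with absolute implied constants.
\end{thrm}

In particular $T(\Z/m)\sim\log_2m$ and $c(\Z/m)\sim\frac52\log_2m$. Moreover
$T(\Z^n)\sim\frac12n^2$ and $c(\Z^n)\sim\frac32n^2$. So for large $n$ the
standard presentation of $\Z^n$ is not a shortest one: its length can be reduced
by a quarter, and its number of triangles by a half.

The same saving is possible in simplicial complexes and for partially
commutative groups. For a finite simple graph $\Gamma$ let $A_\Gamma$ be the
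right-angled Artin group, which has one generator for each vertex and one
commutation relation for each edge.

\begin{thrm}\label{Theorem2}
One has
\begin{align*}
\kappa(\Z^n)=\frac12n^2+O\Bigl(\frac{n^2\log\log n}{\log n}\Bigr).
\end{align*}
Furthermore, uniformly for all graphs $\Gamma$ with $n$ vertices and $e$ edges,
\begin{align*}
e\leq T(A_\Gamma)\leq\kappa(A_\Gamma)\leq e+o(n^2),\qquad
3e\leq c(A_\Gamma)\leq 3e+o(n^2).
\end{align*}
\end{thrm}

After stabilization over subgroups of finite index the error terms disappear.
Yoshida \cite{Yo} defined the stable presentation length
\begin{align*}
T_\infty(G):=\inf_{G_0}\frac{T(G_0)}{[G:G_0]},
\end{align*}
where $G_0$ runs through the subgroups of finite index. He points out that
surface groups are his only examples with an explicit non-zero value. Let
$\RG(G):=\inf_{G_0}(d(G_0)-1)/[G:G_0]$ be the rank gradient \cite{La}, where
$d(G_0)$ is the least number of generators of $G_0$, and let $b_1^{(2)}(G)$ be
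the first $L^2$-Betti number.

\begin{thrm}\label{Theorem3}
Let $G$ and $H$ be infinite, finitely presented, residually finite groups. Then
\begin{align*}
b_1^{(2)}(G)\,b_1^{(2)}(H)\leq T_\infty(G\times H)\leq\RG(G)\,\RG(H).
\end{align*}
In particular, for free groups of ranks $m,n\geq1$ and closed orientable
surfaces of genera $g,h\geq1$ one has
\begin{align*}
T_\infty(F_m\times F_n)=(m-1)(n-1),\qquad
T_\infty(\pi_1(\Sigma_g\times\Sigma_h))=4(g-1)(h-1).
\end{align*}
\end{thrm}

Let us describe the method. A commutator $[a,b]$ normally costs two triangles,
because one introduces a generator $z$ and imposes both $z=ab$ and $z=ba$. We
use instead a generator $z$ with $k+1$ factorizations $z=x_iy_i$,
$0\leq i\leq k$. The words $x_i$ and $y_i$ have length $k$, and the comparison
of two consecutive factorizations yields one commutation relation. Thus $k+1$
triangles impose $k$ commutators. This is of no use if every $x_i$ and $y_i$
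has to be defined separately, and the main point is to arrange the commutators
so that each of these words is shared by many different $z$. The resulting
Proposition \ref{PropMain} gives the upper bounds in all three theorems, apart
from the contribution of the torsion. For the latter we use Brauer's addition
chains \cite{Br}. For the matching lower bound we estimate a minor of the
relation matrix, as in \cite{PP} and \cite{BBB}. There a relator of length
$\ell$ in a presentation contributes a factor $\ell$. We show that, up to a
controlled error, it contributes only $\ell-1$.

The idea of distributing a cost over many independent instances of a problem is
known in circuit complexity as mass production, see Uhlig \cite{Uh}.
Presentations of $\Z^n$ by triangles were also studied by Frick and Superdock
\cite{FS}, who bounded the number of generators from below. Their result shows
that the error term for $T(\Z^n)$ is at least of order $n^{3/2}$, see Remark
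\ref{RemFS}. We do not determine its true order, nor the exact values of the
invariants for a given $n$.

In section \ref{secpres} we collect the facts about presentations and
simplicial complexes that we need. Section \ref{seccomm} contains the
construction for commutators, and section \ref{sectors} the two estimates
concerning torsion. The theorems are deduced in section \ref{secpr}.

\section{Presentations and simplicial models}\label{secpres}
A finite presentation will be called \emph{reduced} if its relators of length
less than $3$ are squares of pairwise distinct generators. The other relators
are called \emph{long}. Every presentation can be made reduced without
increasing the length of any relator \cite[Lemma 2.5]{PP}: one uses relators
$a^{\pm1}$ and $a^{\pm1}b^{\pm1}$, $a\neq b$, to eliminate generators, and one
discards trivial relators and repeated squares. Hence both $T(G)$ and $c(G)$
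are attained by reduced presentations. We write $b_j(G;\F):=\dim H_j(G;\F)$.

\begin{lem}\label{LemEuler}
Consider a reduced presentation of $G$ with $m$ long relators, and let $E$ be
the number of generators whose square is not a relator. Then for every field
$\F$
\begin{align}\label{eqEuler}
m-E\geq b_2(G;\F)-b_1(G;\F).
\end{align}
In particular $T(G)\geq b_2(G;\Q)$ and $c(G)\geq3b_2(G;\Q)$.
\end{lem}
\begin{proof}
The presentation complex $P$ has Euler characteristic $1-E+m$. It has the same
first homology as $G$, and $H_2(P;\F)$ surjects onto $H_2(G;\F)$. This gives
\eqref{eqEuler}. A generator whose square is a relator vanishes in $H_1(G;\Q)$,
so $E\geq b_1(G;\Q)$ and $m\geq b_2(G;\Q)$.
\end{proof}

Let $X$ be a finite set and $F(X)$ the free group on $X$. Let $R_X$ be the
wedge of circles indexed by $X$, each circle being divided into three edges. By
a \emph{model over $X$} we mean a finite connected simplicial complex $Y$ of
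dimension at most $2$ which contains $R_X$ as a full subcomplex, and for which
$F(X)=\pi_1(R_X)\to\pi_1(Y)$ is surjective. We denote the kernel of this map by
$N(Y)$ and the number of triangles of $Y$ by $|Y|$.

\begin{lem}\label{LemModel}
\begin{enumerate}
\item To a simplicial complex one can attach a disc along a closed edge path of
length $\ell\geq3$, using fewer than $3\ell$ triangles, so that the result is
simplicial and every new simplex has a new vertex. In particular, for
$a,b\in X$ there is a model $Y$ with $|Y|\leq36$ for which $N(Y)$ is the normal
closure of $[a,b]$.
\item The union of two models $Y$, $Y'$ along $R_X$ is a model with
$|Y|+|Y'|$ triangles and kernel $N(Y)N(Y')$.
\item The group $F(X)/N(Y)$ has a presentation with $|Y|$ relators, all of
length at most $3$, on a set of generators which contains $X$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $v_j$, $j\in\Z/\ell$, be the vertices along the path. Add new vertices
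$u_j$, the triangles $[v_j,v_{j+1},u_j]$ and $[u_{j-1},u_j,v_j]$, and a
triangulation of the polygon $u_1\dots u_\ell$ by $\ell-2$ triangles. A
commutator is represented in $R_X$ by a path of length $12$.

(2) The union is simplicial because $R_X$ is full in both complexes. Its
fundamental group is given by van Kampen's theorem.

(3) Collapse a maximal tree of $Y$ which contains two edges of each circle of
$R_X$.
\end{proof}

Collapsing a maximal tree also shows that every finitely presented group
satisfies
\begin{align}\label{eqcomp}
T(G)\leq\kappa(G),\qquad c(G)\leq3\kappa(G).
\end{align}

\section{The simultaneous realization of commutators}\label{seccomm}
Throughout this section we fix an integer $k\geq2$ and put
\begin{align*}
d:=k^2,\qquad D:=\{1,\dots,d\},\qquad s:=d^{k+1}=k^{2k+2}.
\end{align*}
The following proposition imposes $ks^2$ commutators by means of $(k+90)s^2$
triangles.

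\begin{prop}\label{PropMain}
Let $X'_1,\dots,X'_k$ and $X''_1,\dots,X''_k$ be non-empty subsets of $X$, each
with at most $s$ elements. There is a model $Y$ over $X$ with
$|Y|\leq(k+90)s^2$ and the following properties.
\begin{enumerate}
\item $N(Y)$ contains $[a,b]$ whenever $a\in X'_i$ and $b\in X''_i$ for some
$i$.
\item $N(Y)$ is contained in the normal closure of the commutators $[a,b]$ with
$a\in\bigcup_iX'_i$ and $b\in\bigcup_iX''_i$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $W:=D^{k+1}\times D^{k+1}$. We write $w\in W$ as $w=(p,q)$ with
$p=(p_0,\dots,p_k)$ and $q=(q_0,\dots,q_k)$. For $1\leq i\leq k$ put
\begin{align*}
\alpha_i(w):=(p_0,\dots,p_{i-1},q_i,\dots,q_k),\qquad
\beta_i(w):=(q_0,\dots,q_{i-1},p_i,\dots,p_k).
\end{align*}
Choose surjections $D^{k+1}\to X'_i$ and $D^{k+1}\to X''_i$, and let $a_i(w)$
and $b_i(w)$ be the images of $\alpha_i(w)$ and $\beta_i(w)$. The map
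$(\alpha_i,\beta_i)$ is a bijection of $W$ onto itself. Therefore
\begin{align}\label{eqonto}
\{(a_i(w),b_i(w))\colon w\in W\}=X'_i\times X''_i.
\end{align}
Moreover, for $0\leq l\leq k$ the definitions show the following.
\begin{align}\label{eqindep}
\begin{split}
&\text{If $i\leq l$, then $a_i$ does not depend on $p_l$, and $b_i$ does not
depend on $q_l$.}\\
&\text{If $i>l$, then $a_i$ does not depend on $q_l$, and $b_i$ does not depend
on $p_l$.}
\end{split}
\end{align}
For $0\leq l\leq k$ define words of length $k$ by
\begin{align*}
x_l(w):=a_1\cdots a_l\,b_kb_{k-1}\cdots b_{l+1},\qquad
y_l(w):=a_{l+1}\cdots a_k\,b_lb_{l-1}\cdots b_1,
\end{align*}
where all letters are evaluated at $w$. By \eqref{eqindep}, the word $x_l$ does
not depend on $p_l$, and the word $y_l$ does not depend on $q_l$. If $i\neq j$,
then \eqref{eqindep} also shows that the pair $(a_i,b_j)$ is independent of
$|i-j|$ of the coordinates, namely of $p_i,\dots,p_{j-1}$ if $i<j$ and of
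$q_j,\dots,q_{i-1}$ if $i>j$. Hence the set
\begin{align*}
\mathcal{C}:=\{[a_i(w),b_j(w)]\colon w\in W,\ i\neq j\}
\end{align*}
satisfies
\begin{align}\label{eqoff}
\#\mathcal{C}\leq\sum_{i\neq j}\frac{s^2}{d^{|i-j|}}\leq\frac{2k}{d-1}s^2.
\end{align}

We now construct $Y$. Add to $R_X$ new vertices $O_q$ for $q\in D^{k+1}$, $Z_p$
for $p\in D^{k+1}$, and $C_{l,w}$ for $0\leq l\leq k$ and $w\in W$. Here
$C_{l,w}=C_{l,w'}$ precisely if $w$ and $w'$ agree outside the coordinates
$p_l$ and $q_l$. For every $l$ and every $w=(p,q)$ add the triangle
\begin{align*}
[O_q,C_{l,w},Z_p]
\end{align*}
with its edges. These are $(k+1)s^2$ distinct triangles. Join each new vertex
to the base point of $R_X$ by an edge. By means of these connecting edges, each
oriented edge between two new vertices defines a based loop. The fundamental
group of the $1$-skeleton is free on $X$ and these loops.

The edge $[O_q,Z_p]$ corresponds to $w$, and we call its loop $z_w$. The edge
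$[O_q,C_{l,w}]$ corresponds to the data consisting of $l$ and of all
coordinates of $w$ except $p_l$. So there are $(k+1)s^2/d$ such edges, and each
of them determines the word $x_l(w)$. For each of them we attach one disc which
identifies its loop with $x_l(w)$. In the same way there are $(k+1)s^2/d$ edges
$[C_{l,w},Z_p]$, and we attach discs which identify their loops with the words
$y_l(w)$. The attaching paths have length $3k+3$. Finally, we attach a disc
along each element of $\mathcal{C}$. All discs are triangulated as in Lemma
\ref{LemModel}, so $R_X$ is a full subcomplex of the resulting simplicial
complex $Y$. By \eqref{eqoff} and since $d=k^2\geq4$,
\begin{align*}
|Y|\leq\Bigl(k+1+\frac{18(k+1)^2}{k^2}+\frac{72k}{k^2-1}\Bigr)s^2
\leq(k+90)s^2.
\end{align*}

The discs of the first two kinds eliminate the loops of the edges through the
vertices $C_{l,w}$. Thus
\begin{align*}
\pi_1(Y)=\bigl\langle X,\ z_w\ (w\in W)\ \big|\ \mathcal{C},\
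z_w=x_l(w)y_l(w)\ \ (w\in W,\ 0\leq l\leq k)\bigr\rangle .
\end{align*}
After elimination of the $z_w$ we see that $Y$ is a model, and that $N(Y)$ is
normally generated by $\mathcal{C}$ and the relations
$x_{i-1}(w)y_{i-1}(w)=x_i(w)y_i(w)$, $1\leq i\leq k$. Fix $w$ and $i$ and put
\begin{align*}
U:=a_1\cdots a_{i-1}\,b_k\cdots b_{i+1},\qquad
V:=a_{i+1}\cdots a_k\,b_{i-1}\cdots b_1.
\end{align*}
Then $x_{i-1}y_{i-1}=Ub_ia_iV$ in $F(X)$. Modulo $\mathcal{C}$ the letter $a_i$
commutes with $b_{i+1},\dots,b_k$, and $b_i$ commutes with
$a_{i+1},\dots,a_k$. Therefore $x_iy_i=Ua_ib_iV$ modulo $\mathcal{C}$. It
follows that $N(Y)$ is the normal closure of $\mathcal{C}$ and of the
commutators $[a_i(w),b_i(w)]$. This gives (2), and (1) follows from
\eqref{eqonto}.
\end{proof}

We apply this to complete bipartite graphs and to complete graphs.

\begin{prop}\label{PropBip}
Let $X',X''\subset X$ be disjoint sets with $m\geq1$ and $n\geq1$ elements.
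There is a model $Y$ such that $N(Y)$ is the normal closure of all $[a,b]$ with
$a\in X'$, $b\in X''$, and
\begin{align*}
|Y|\leq(k+90)s^2\left\lceil\frac1k\Bigl\lceil\frac ms\Bigr\rceil
\Bigl\lceil\frac ns\Bigr\rceil\right\rceil .
\end{align*}
\end{prop}
\begin{proof}
Divide $X'$ and $X''$ into $\lceil m/s\rceil$ and $\lceil n/s\rceil$ blocks of
size at most $s$. Arrange the pairs formed by a block of $X'$ and a block of
$X''$ into lists of length $k$, repeating a pair in the last list if necessary.
Apply Proposition \ref{PropMain} to each list and take the union of the models.
\end{proof}

\begin{prop}\label{PropFree}
Let $\#X=n$. There is a model $Y$ such that $N(Y)$ is the commutator subgroup
of $F(X)$ and, as $n\to\infty$,
\begin{align*}
|Y|\leq\frac12n^2+O\Bigl(\frac{n^2\log\log n}{\log n}\Bigr).
\end{align*}
\end{prop}
\begin{proof}
Divide $X$ into $\lceil n/s\rceil$ blocks of size at most $s$. Treat the
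unordered pairs of distinct blocks as in the preceding proof. There are at most
$ns/2$ commutators within the blocks, and we impose them by Lemma
\ref{LemModel}(1). The kernel of the union of these models is the commutator
subgroup, and the number of triangles is at most
\begin{align*}
\Bigl(1+\frac{90}{k}\Bigr)\frac{(n+s)^2}{2}+(k+90)s^2+18ns.
\end{align*}
Now take the largest $k$ with $k^{2k+2}\leq\sqrt n$. Then $s\leq\sqrt n$, and
$k$ has the order $\log n/\log\log n$.
\end{proof}

\section{The contribution of the torsion}\label{sectors}
We start with the upper bound, which is an adaptation of the method of
\cite{Br}.

\begin{lem}\label{LemCyc}
Let $m\geq2$ and $h\geq1$ be integers, and put $\lambda:=\log_2m$. By adding
generators together with relations which define them, the relation $a^m=1$ can
be replaced by relators $r_i$ with
\begin{align*}
\sum_i\max\{|r_i|-2,0\}\leq\Bigl(1+\frac1{2h}\Bigr)\lambda+4^h,
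\end{align*}
and also by relators $r'_i$ with
\begin{align*}
\sum_i|r'_i|\leq\Bigl(\frac52+\frac3{2h}\Bigr)\lambda+3\cdot4^h.
\end{align*}
\end{lem}
\begin{proof}
Define generators equal to $a^2,\dots,a^{4^h-1}$ by $4^h-2$ relators of length
$3$. In base $4^h$ the number $m$ has $j+1$ digits, where $j\leq\lambda/(2h)$.
Start with the power of $a$ given by the leading digit. In each of $j$ steps
raise the current element to the power $4^h$, and multiply it by the power of
$a$ given by the next digit if this digit is not zero. The multiplication needs
one relator of length $3$. The power is obtained either by $2h$ squarings, each
a relator of length $3$, or by $h$ fourth powers, each a relator of length $5$.
The last generator equals $a^m$ and is killed by a relator of length $1$. The
two choices give the two estimates.
\end{proof}

For the lower bound we need an estimate for determinants. Let $M$ be a square
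integer matrix, and suppose that integers $\ell_i\geq3$ are given such that the
$i$-th row has $\ell^1$-norm at most $\ell_i$. We define a graph
$\mathcal{G}$ whose vertices are the columns of $M$. The $i$-th row is an edge
between two columns if its non-zero entries are $\pm(\ell_i-1)$ and $\pm1$ and
lie in these columns. It is a loop at a column if it has the entry $\pm\ell_i$
there. Every other row satisfies
\begin{align}\label{eqother}
\text{its $\ell^1$-norm is at most $\ell_i-1$, or all its entries have modulus
at most $\ell_i-2$.}
\end{align}
A cycle of $\mathcal{G}$, possibly a loop or a double edge, has equally many
rows and columns. So it defines a square submatrix of $M$, whose determinant we
call the determinant of the cycle.

\begin{prop}\label{PropDet}
Let $M$ be non-singular of size $n$, and let $K\geq1$ be an integer. If every
cycle of $\mathcal{G}$ has a determinant of modulus greater than $K$, then
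\begin{align*}
|\det M|\leq\Bigl(1+\frac1K\Bigr)^n\prod_{i=1}^n(\ell_i-1).
\end{align*}
\end{prop}
\begin{proof}
For a subgraph $\tau$ of $\mathcal{G}$ let $P_\tau$ be the product of the
numbers $\ell_i-1$ over its edges, loops included. The rows of $M$ are linearly
independent. Hence no component of $\mathcal{G}$ has more edges than vertices,
and each component is a tree or contains exactly one cycle.

Let $\tau$ be a component with a cycle $\sigma$. If $\sigma$ is a loop, its
determinant has modulus $P_\sigma+1$. Otherwise the modulus is $|P'\pm P''|$
with positive integers $P'$, $P''$ such that $P'P''=P_\sigma$, and so it is at
most $P_\sigma+1$. By the assumption, $P_\sigma\geq K$ in both cases. Expanding
successively along the columns which are leaves, we find that the square block
of $M$ belonging to $\tau$ has a determinant of modulus at most
$(1+1/K)P_\tau$. The rows of this block vanish in all other columns. Thus
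$\det M$ is, up to sign, the product of the determinants of all such blocks and
of the matrix $M'$ obtained by deleting their rows and columns. It remains to
show that $|\det M'|\leq\prod(\ell_i-1)$, the product being taken over the rows
of $M'$.

Let $\tau$ be a tree component with $v\geq1$ vertices. Its edges form a
$(v-1)\times v$ block. For a vertex $u$ of $\tau$ let $\delta_u$ be the minor
obtained by omitting the column $u$, with the signs chosen such that
$(\delta_u)$ lies in the kernel of the block. Up to sign, $\delta_u$ is the
product, over the edges of $\tau$, of the entry at the endpoint farther from
$u$. Put $\theta_u:=\delta_u/P_\tau$. Then either $|\theta_u|=1$ or
$0<|\theta_u|\leq1/2$. The first case occurs for at most one vertex of $\tau$,
since an edge on the path between two vertices $u$ and $u'$ has different far
endpoints with respect to $u$ and $u'$.

In each tree $\tau$ choose a vertex $u_0$, and replace the column $u_0$ of $M'$
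by the combination of the columns $u\in\tau$ with coefficients
$\delta_u/\delta_{u_0}$. This does not change the determinant, and the new
column vanishes in all rows which are edges. We obtain
\begin{align*}
|\det M'|=|\det M''|\prod_\tau P_\tau,\qquad
M''_{i\tau}:=\sum_{u\in\tau}M_{iu}\theta_u.
\end{align*}
Here the columns of the square matrix $M''$ are indexed by the trees, and its
rows by those rows of $M$ which are not edges or loops.

We claim that the $i$-th row of $M''$ has Euclidean norm at most $\ell_i-1$.
Write $\ell:=\ell_i$ and $\mu_\tau:=\sum_{u\in\tau}|M_{iu}|$. Then
$|M''_{i\tau}|\leq\mu_\tau$ and $\sum_\tau\mu_\tau\leq\ell$. In the first case
of \eqref{eqother} the claim is immediate. In the second case the properties of
the $\theta_u$ give in addition $|M''_{i\tau}|\leq(\mu_\tau+\ell-2)/2$. So the
square of the norm is at most
\begin{align*}
(\ell-1)^2,\qquad(\ell-\tfrac32)^2+1,\qquad\ell(\ell-2),
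\end{align*}
according as $\max_\tau\mu_\tau$ equals $\ell$, equals $\ell-1$, or is at most
$\ell-2$. Since $\ell\geq3$, each of these numbers is at most $(\ell-1)^2$.
This proves the claim, and Hadamard's inequality for $M''$ completes the proof.
\end{proof}

Cycles with small determinant come from elements of small order, and in an
abelian group of given rank there are few of these.

\begin{prop}\label{PropTors}
Let $A$ be an abelian group of rank $r$, given by a reduced presentation whose
long relators have lengths $\ell_1,\dots,\ell_m$. Let $E$ be as in Lemma
\ref{LemEuler} and let $K\geq2$ be an integer. Then there is a set
$I\subset\{1,\dots,m\}$ with $\#I\leq E$ such that
\begin{align*}
\log_2|\Tor A|\leq\sum_{i\in I}\log_2(\ell_i-1)+\frac{2m}{K}+rK\log_2K.
\end{align*}
\end{prop}
\begin{proof}
Let $A_0$ be the subgroup of $A$ generated by those generators of the
presentation which have order at most $K$ in $A$. It has rank at most $r$ and
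its exponent divides $K!$. Hence $\log_2|A_0|\leq rK\log_2K$, and
$|\Tor(A/A_0)|=|\Tor A|/|A_0|$.

Take the matrix of exponent sums of the relators and delete the columns of the
generators of order at most $K$. The result is a relation matrix for $A/A_0$.
It has at most $E$ columns, and the rows coming from squares are zero. Let $M$
be a non-singular square submatrix of maximal size, possibly empty, and let $I$
be its set of rows. By the theory of elementary divisors, $|\Tor(A/A_0)|$
divides $\det M$.

A row of $M$ which is an edge or a loop of $\mathcal{G}$ has $\ell^1$-norm
$\ell_i$. So none of its non-zero entries has been deleted, and it is a
relation which holds in $A$. Therefore the determinant of a cycle annihilates
the generators on this cycle. This determinant is not zero, because the rows of
$M$ are independent. Since the generators in question do not have order at most
$K$, its modulus exceeds $K$. The assertion now follows from Proposition
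\ref{PropDet} and the inequality $\log_2(1+1/K)\leq2/K$.
\end{proof}

\section{Proof of the main results}\label{secpr}

\begin{proof}[Proof of Theorem \ref{Theorem1}]
Write $A$ as a direct sum of $r$ cyclic groups, the finite ones having orders
$m_1\mid m_2\mid\cdots$ with $m_1\geq2$. Then $\sum_j\log_2m_j=t$. By
Proposition \ref{PropFree} and Lemma \ref{LemModel}(3), the group $\Z^r$ has a
presentation whose generators include the standard basis, and which has at most
\begin{align*}
\frac12r^2+O\Bigl(\frac{Q\log\log Q}{\log Q}\Bigr)
\end{align*}
relators, all of length at most $3$. We obtain $A$ by imposing the relations
$a_j^{m_j}=1$ on elements $a_j$ of this basis. We do so by Lemma \ref{LemCyc}
with $h:=\lfloor\frac18\log_2Q\rfloor$. Since $r4^h\leq Q^{3/4}$ and
$t/h=O(Q/\log Q)$, this proves both upper bounds.

For the lower bounds let $p$ be a prime which divides $m_1$, or any prime if
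$A$ is free. By the K\"unneth formula $b_1(A;\F_p)=r$ and
$b_2(A;\F_p)\geq\binom r2$. Consider a reduced presentation which attains
$T(A)$ or $c(A)$. By the upper bounds it has $m=O(Q)$ long relators. Let $I$ be
given by Proposition \ref{PropTors} with $K:=\lceil Q^{1/4}\rceil$. Using
\eqref{eqEuler} for the first inequality, we get
\begin{align*}
m-\#I\geq m-E\geq\binom r2-r,\qquad
\sum_{i\in I}\log_2(\ell_i-1)\geq t-O(Q^{3/4}\log Q).
\end{align*}
Every integer $\ell\geq3$ satisfies $\ell-2\geq\log_2(\ell-1)$ and
$\ell\geq\frac52\log_2(\ell-1)$. We apply this to the relators in $I$ and use
$\ell_i\geq3$ for the other long relators. It follows that
\begin{align*}
\sum_{i=1}^m(\ell_i-2)\geq\frac12r^2+t-O(Q^{3/4}\log Q),\qquad
\sum_{i=1}^m\ell_i\geq\frac32r^2+\frac52t-O(Q^{3/4}\log Q).
\end{align*}
These are the required lower bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem2}]
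The Salvetti complex is a classifying space of $A_\Gamma$ with vanishing
cellular differentials and $e$ cells of dimension two, see \cite{Ch}. Thus
$b_2(A_\Gamma;\Q)=e$, and all lower bounds follow from Lemma \ref{LemEuler} and
\eqref{eqcomp}. The upper bound for $\kappa(\Z^n)$ is Proposition
\ref{PropFree}.

For a general graph fix $k\geq2$ and put $S:=ks$, with $s$ as in section
\ref{seccomm}. Remove from $\Gamma$ the edges of a complete bipartite subgraph
$K_{S,S}$, and repeat this as long as possible. By the theorem of
K\H{o}v\'ari, S\'os and Tur\'an \cite{KST}, a graph on $n$ vertices without a
subgraph $K_{S,S}$ has at most $C_kn^{2-1/S}$ edges, where $C_k$ depends only
on $k$. By Proposition \ref{PropBip}, the commutators of each removed subgraph
can be imposed with $(1+90/k)S^2$ triangles. For the remaining edges we use
Lemma \ref{LemModel}(1). The union of these models has fundamental group
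$A_\Gamma$, and so
\begin{align*}
\kappa(A_\Gamma)\leq e+\frac{45}{k}n^2+36C_kn^{2-1/S}.
\end{align*}
As $k$ is arbitrary, $\kappa(A_\Gamma)\leq e+o(n^2)$ uniformly in $\Gamma$. The
other upper bounds follow from \eqref{eqcomp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem3}]
We use the Reidemeister--Schreier process in the following form. If a group has
a presentation with $n$ generators, then a subgroup of index $i$ has a
presentation with $(n-1)i+1$ generators, in which each relator of length $\ell$
is replaced by $i$ relators of length at most $\ell$. In particular, passing to
the subgroup multiplies $T$ by at most $i$.

Let $G_0\leq G$ and $H_0\leq H$ have finite index. Choose finite presentations
of these groups on $d(G_0)$ and $d(H_0)$ generators, of total lengths $L$ and
$L'$. Since the groups are infinite and residually finite, there are subgroups
$G_1\leq G_0$ and $H_1\leq H_0$ of arbitrarily large finite indices $i$ and
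$j$. They have presentations of lengths at most $Li$ and $L'j$ on
\begin{align*}
m:=(d(G_0)-1)i+1,\qquad n:=(d(H_0)-1)j+1
\end{align*}
generators. We add these relators to the presentation of $F_m\times F_n$ given
by Proposition \ref{PropBip} and Lemma \ref{LemModel}(3). For every $k\geq2$
this yields
\begin{align*}
T(G_1\times H_1)\leq Li+L'j+\Bigl(1+\frac{90}{k}\Bigr)(m+s)(n+s)+(k+90)s^2.
\end{align*}
Divide by the index $[G:G_0][H:H_0]\,ij$, let $i,j\to\infty$, and then let
$k\to\infty$. We obtain
\begin{align*}
T_\infty(G\times H)\leq\frac{d(G_0)-1}{[G:G_0]}\cdot\frac{d(H_0)-1}{[H:H_0]},
\end{align*}
and the infimum over $G_0$ and $H_0$ gives the upper bound.

Now let $\Lambda\leq G\times H$ have finite index. Choose decreasing sequences
of normal subgroups $G_\nu\leq G$ and $H_\nu\leq H$ of finite index, each with
trivial intersection, such that $G_\nu\times H_\nu\leq\Lambda$. By Lemma
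\ref{LemEuler} and the K\"unneth formula,
\begin{align*}
\frac{T(\Lambda)}{[G\times H:\Lambda]}\geq
\frac{T(G_\nu\times H_\nu)}{[G:G_\nu][H:H_\nu]}\geq
\frac{b_1(G_\nu;\Q)}{[G:G_\nu]}\cdot\frac{b_1(H_\nu;\Q)}{[H:H_\nu]}.
\end{align*}
By L\"uck's approximation theorem \cite{Lu}, the two factors on the right
converge to $b_1^{(2)}(G)$ and $b_1^{(2)}(H)$. This proves the lower bound.

Finally, a subgroup of index $i$ in $F_m$ is free of rank $(m-1)i+1$. For a
subgroup of index $i$ in $\pi_1(\Sigma_g)$, both the least number of generators
and the first Betti number are $(2g-2)i+2$. So $b_1^{(2)}$ and $\RG$ are both
equal to $m-1$ in the first case and to $2g-2$ in the second.
\end{proof}

\begin{bmrk}\label{RemFS}
Frick and Superdock \cite{FS} proved that a presentation of $\Z^n$ whose
relators have the form $a^ib^jc^l$, with generators $a,b,c$, needs at least
$\varepsilon n^{3/2}$ generators, where $\varepsilon>0$ is an absolute
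constant. Since $\Z^n$ is torsion-free, $T(\Z^n)$ is attained by a presentation
all of whose relators have length $3$. So \eqref{eqEuler} gives
$T(\Z^n)\geq\binom n2+\varepsilon n^{3/2}-n$. Thus the order of
$T(\Z^n)-\binom n2$ lies between $n^{3/2}$ and $n^2\log\log n/\log n$.
\end{bmrk}

\end{document}
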